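\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AG}{\mathcal{A}_{\Gamma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

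\title[Siegel modular forms and the K-theory elevator]{Siegel modular forms and the K-theory elevator in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach vector-valued Siegel modular forms to a higher Chow cycle of any type on a generic abelian variety of any dimension. We define a K-theory elevator at cusps of any corank, with no assumption on how the cycle degenerates, and prove that its modular forms are given by the Siegel operator. This extends a theorem of Ma for type $(2,3-g)$ and removes its hypotheses. For that type we also give a cycle-theoretic description of the whole Fourier--Jacobi expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A cycle that varies with an abelian variety has infinitesimal invariants, and over a Siegel modular variety they take values in automorphic vector bundles. Modular forms and cycles each have an operation that lowers the genus. For modular forms it is the Siegel operator. For higher Chow cycles it is the K-theory elevator (\cite{Co}, \cite{elevator}):
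\begin{equation*}
\textrm{type $(p,n)$ in genus $g$} \: \rightsquigarrow \: \textrm{type $(p,n+1)$ in genus $g-1$.}
\end{equation*}

Ma \cite{Ma} attached a meromorphic Siegel modular form $f_Z$ of weight $\Sym^4\otimes\det^{-1}$ to a cycle family $Z$ of type $(2,3-g)$. His main result (\cite{Ma} Theorem 6.2) matches the two operations for $g=2,3$ at a cusp of corank $1$, under the following assumptions.
\begin{enumerate}
\item[(a)] The degenerate abelian varieties are irreducible.
\item[(b)] The base change is \'etale, and the cycle extends, along the part of the boundary where the degenerate fiber is a product.
\item[(c)] No divisor along which the family is undefined or ramified has the cusp in its closure.
\end{enumerate}
These are real restrictions. For instance they exclude the Ceresa cycle (Example \ref{ex: Ceresa}).

In this paper we remove (a), (b) and (c), and allow every genus, type and corank. Let $\AG$ be a Siegel modular variety of genus $g$, let $S\to\AG$ be \'etale, and let $X\to S$ be the pullback of the universal abelian variety. Let $Z\in\CH^p(X,n)$ be arbitrary. For $0\le k\le g$ and $\mu\subset\{1,\dots,g\}$ we put
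\begin{equation*}
|\mu|=\sum_{m\in\mu}m, \qquad a=\#\{m\in\mu \mid m>g-k\}.
\end{equation*}

\begin{theorem}[Theorem \ref{thm: construction}]\label{thm: intro 1}
For each $(k,\mu)$ with $p=|\mu|+a$ and $n=|\mu|+2a-k$, the class of $Z$ gives a multivalued Siegel modular form $f_{Z,k,\mu}$ of an explicit weight, with at most simple poles. For type $(2,3-g)$ the only pair is $(g,\{1\})$, and it gives the form of \cite{Ma}.
\end{theorem}

For example, a $1$-cycle in genus $g\ge3$ gives a form of weight $(g,0^{g-3},-1,-1)$. The vanishing result of Nori which confines \cite{Ma} to $g\le3$ concerns the first infinitesimal invariant, that is, $|\mu|=1$. We use the higher ones as well.

Now let $I$ be a cusp of corank $r$, where $1\le r<g$. A rational symplectic basis adapted to $I$ will be called a frame. It determines a \textit{product locus} $\tau=\mathrm{diag}(\tau',t1_r)$, and the Siegel operator $\Phi_I$ is the limit $t\to i\infty$ along this locus. We call the frame general if the product locus meets the image of $S$. Such frames are dense, and for $r=1$ only finitely many product loci are excluded. For every frame we construct an elevator $Z_I$, of type $(p,n+r)$ in genus $g-r$. The following is our main result.

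\begin{theorem}[Theorem \ref{thm: main}]\label{thm: intro 2}
Let $k\ge r$ and $\mu\subset\{1,\dots,g-r\}$. For every general frame we have
\begin{equation*}
\Phi_I f_{Z,k,\mu}=f_{Z_I,k-r,\mu}.
\end{equation*}
If $\mu=\{g-k+1,\dots,g-k+a\}$, and in particular for type $(2,3-g)$, this holds for every frame.
\end{theorem}

Every modular form attached to $Z_I$ occurs on the right side. If $r=1$, $n\le1$ and $n<p$, every modular form attached to $Z$ occurs on the left side. Under (a)--(c) we recover Ma's theorem. In \S\ref{ssec: complements} we show that the formula has nonzero instances in every genus $g\ge2$. We also show that neither the condition on $(k,\mu)$ nor that on the frame can be dropped. We do not determine which pairs with $a>0$ are realized by cycles when $g\ge4$.

The proof in \cite{Ma} rests on the limit formula of \cite{elevator}, which is the source of (a). We do not use that formula. Instead we write the elevator as
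\begin{equation*}
Z_I=\mathrm{const}\cdot\partial\,\pr_*(Z\cdot\xi),
\end{equation*}
where $\xi$ is an Eisenstein symbol and $\partial$ is the boundary map at the cusp. No singular fiber appears here, and the comparison with $\Phi_I$ becomes a residue calculation.

Ma also asks whether the first Fourier--Jacobi coefficient of $f_Z$ comes from differentiating the degenerating cycle. This turns out to be so for all coefficients. Write $\tau=\left(\begin{smallmatrix}\tau'&w\\{}^tw&t\end{smallmatrix}\right)$, regard $f_Z$ as a quartic form in $x=(x_1,\dots,x_g)$, and put $\partial_x=\sum_{i\le j}x_ix_j\,\partial/\partial\tau_{ij}$.

\begin{theorem}[Theorem \ref{thm: FJ}]\label{thm: intro 3}
Let $Z$ have type $(2,3-g)$ with $g=2,3$, and let $\zeta=e^{2\pi it/N}$ be the local parameter of $S$ at a boundary divisor over a corank $1$ cusp. Then
\begin{equation*}
f_Z=\phi_0(\tau',w;x)+N\sum_{m\ge1}m^{-2}\,\partial_x^2\bigl(c_m(\tau',w)\zeta^m\bigr),
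\end{equation*}
where $c_m$ is the residue of the $m$-th derivative of the cycle on the semiabelian fiber. The elevators of $Z$ for the various frames determine $\phi_0$.
\end{theorem}

Several ingredients have a history. The subject begins with Collino and Pirola (\cite{CP}, \cite{Co}); see also Hain \cite{Ha}. Higher infinitesimal invariants are due to Voisin \cite{Vo1}, and their splitting for abelian schemes is discussed in \cite{Vo2}. The calculation of Koszul cohomology by representation theory follows Nori \cite{No} and Keast--Kerr \cite{KK}. Products of Eisenstein symbols are pushed forward and degenerated at a cusp in the work of Huber--Kings \cite{HK} on cyclotomic elements. The derivative in Theorem \ref{thm: intro 3} is modelled on Bloch's tangent map \cite{Bl3}, and a related study for $g=1$ is \cite{As}. The scalar potential in \S\ref{sec: FJ} is used for the Ceresa cycle by Deng \cite{De}.

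\section{Siegel modular forms}\label{sec: SMF}

In this section we fix notation and define the Siegel operator in the generality we need.

\subsection{Frames and modular forms}

Let $\Lambda$ be a symplectic lattice of rank $2g$ and $\Gamma<\mathrm{Sp}(\Lambda)$ a subgroup of finite index. Our constructions commute with passing to a smaller $\Gamma$, so we take $\Gamma$ neat and shrink it freely.

A \textit{frame} is a symplectic basis $e_1,\dots,e_g,e_1^*,\dots,e_g^*$ of $\Lambda_\Q$. It identifies the universal cover of $\AG$ with the Siegel space $\HH_g$. It also identifies the universal family, up to isogeny, with $\C^g/(\Z^g+\tau\Z^g)$, the $e_i$ being the basis of $\Z^g$. Writing $z=u+\tau v$ with $u,v\in\R^g$, we put $\omega_i=dz_i$ and $\eta_i=dv_i$. These trivialize the Hodge bundles $\E=\mathcal{H}^{1,0}$ and $\E^\vee=\mathcal{H}^{0,1}$. The Gauss--Manin connection is
\begin{equation}\label{eqn: GM}
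\nabla\omega_i=\sum_j d\tau_{ij}\,\eta_j,\qquad \nabla\eta_i=0.
\end{equation}

For a highest weight $\kappa=(\kappa_1\ge\dots\ge\kappa_g)$ of $\GL_g$, let $V_\kappa$ be the irreducible representation and $\E_\kappa$ the automorphic vector bundle. The standard representation $\St$ corresponds to $\E$. A \textit{multivalued Siegel modular form} of weight $\kappa$ is an algebraic section $f$ of the pullback of $\E_\kappa$ to a variety $S$ \'etale over $\AG$. In a frame, its branches are $V_\kappa$-valued functions of $\tau$.

We write $U$ for the image of $S$. If $S\to U$ is finite, let $f^{(i)}$ be the $i$-th elementary symmetric polynomial of the branches, projected by $\Sym^iV_\kappa\to V_{i\kappa}$. This is an ordinary meromorphic Siegel modular form of weight $i\kappa$.

\subsection{Product loci}

Let $I\subset\Lambda_\Q$ be isotropic of dimension $r$, where $1\le r<g$, and put $g'=g-r$. We only use frames in which $I$ is spanned by $e_{g'+1},\dots,e_g$. They form a torsor under $P(\Q)$, where $P$ is the stabilizer of $I$. The map
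\begin{equation*}
\iota\colon\HH_{g'}\times\HH_1\to\HH_g,\qquad \iota(\tau',t)=\mathrm{diag}(\tau',t1_r),
\end{equation*}
induces a finite unramified morphism $\A'\times Y\to\AG$. Here $\A'$ is a Siegel modular variety covering the cusp $\A_I$, and $Y$ is a modular curve of full level $\ge3$. The image $T_0$ is the \textit{product locus} of the frame. Over $\A'\times Y$ the universal family is isogenous to $B\times E^r$, where $B\to\A'$ and $E\to Y$ are the universal families. We call the frame \textit{general} if $T_0$ meets $U$.

\begin{lemma}\label{lem: general}
General frames are dense. If $r=1$, all but finitely many product loci meet $U$.
\end{lemma}

\begin{proof}
The group $P(\R)$ is transitive on $\HH_g$, so the elements that move a given point of the image of $\iota$ to a point over $U$ form a dense open set. Since $P(\Q)$ is dense in $P(\R)$, the first assertion follows.

Let $r=1$ and write $\tau=\left(\begin{smallmatrix}\tau'&w\\{}^tw&t\end{smallmatrix}\right)$ in a fixed frame. The product loci are given by $w=u+\tau'v$ with $u,v\in\Q^{g-1}$. After shrinking $\Gamma$, the boundary divisor $\Delta_I$ of the partial toroidal compactification is an abelian scheme over $\A_I$ with fiber coordinate $w$. The closure of a product locus meets $\Delta_I$ in the torsion multisection with the same equation, and this multisection determines the locus. The closure of $\AG-U$ meets $\Delta_I$ in a proper closed subset. The geometric generic fiber of $\Delta_I\to\A_I$ is simple. By Raynaud's theorem \cite{Ra}, a proper closed subset of a simple abelian variety in characteristic $0$ contains only finitely many torsion points.
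\end{proof}

\subsection{Siegel operator}\label{ssec: Siegel}

Suppose that the last $r$ entries of $\kappa$ are equal to $m$, and let $\kappa'=(\kappa_1,\dots,\kappa_{g'})$. Then $V_\kappa\otimes\det^{-m}$ is a Schur functor of $\St$. The projection that kills $\omega_{g'+1},\dots,\omega_g$ therefore induces a surjection
\begin{equation*}
\rho\colon V_\kappa\to V_{\kappa'}.
\end{equation*}
It is the projection onto the subspace where each of the last $r$ coordinates of the diagonal torus acts with weight $m$. It commutes with the maps $\Sym^iV_\kappa\to V_{i\kappa}$. For a multivalued form $f$ we put
\begin{equation}\label{eqn: Siegel}
\Phi_If(\tau')=\lim_{t\to i\infty}\ \lim_{\epsilon\to0}\ \rho f(\iota(\tau',t)+\epsilon Q),
\end{equation}
where $Q$ is a general complex symmetric matrix. This is to be read branch by branch, as made precise in \S\ref{ssec: elevator}. The existence of the limits and their independence of $Q$ will be part of our theorem.

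For a general frame, the inner limit is just the value at $\iota(\tau',t)$. If $r=1$ and $f$ is single-valued and regular at $I$ in the sense of \cite{Ma}, then \eqref{eqn: Siegel} is the Siegel operator of \cite{Ma} Proposition 5.6, whatever the frame.

\section{Higher Chow cycles}\label{sec: Chow}

In this section we collect standard facts on cycle classes. Higher Chow groups have rational coefficients. Throughout the paper we suppress signs that depend only on the discrete indices.

\subsection{Cycle classes}\label{ssec: class}

For a smooth quasi-projective variety $W$, the class of $Z\in\CH^p(W,n)$ lies in $F^pH^{2p-n}(W,\C)$ (\cite{Bl2}, \cite{Ja}). This group is the hypercohomology of the logarithmic complex $\Omega^{\ge p}(\log)$ on a good compactification. Projecting to $\Omega^p$, we obtain an algebraic class
\begin{equation*}
[Z]\in H^{p-n}(W,\Omega_W^p).
\end{equation*}
The formal properties of the cycle class give the following.
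\begin{enumerate}
\item[(C1)] It commutes with pullback and products, and $[\{u\}]=d\log u$ for a unit $u$. Pushforward by a smooth projective morphism of relative dimension $r$ corresponds to $(2\pi i)^{-r}$ times integration along the fibers.
\item[(C2)] $d[Z]=0$ in $H^{p-n}(W,\Omega^{p+1}_W)$.
\item[(C3)] Let $W=W'-D$ with $D$ a smooth divisor in a smooth variety $W'$. Let $\partial\colon\CH^p(W,n)\to\CH^{p-1}(D,n-1)$ be the boundary map of the localization sequence \cite{Bl1}. Then $[Z]$ is the restriction of a class in $H^{p-n}(W',\Omega^p(\log D))$ whose residue is $[\partial Z]$.
\item[(C4)] For $n\le1$ we have $\CH^2(W,n)=H^{2-n}(W,\mathcal{K}_2)_\Q$, and the class is induced by $d\log\colon\mathcal{K}_2\to\Omega^2$ (see \cite{MS}).
\end{enumerate}

For an abelian scheme $X$ over a smooth variety, $[2]^*$ is diagonalizable on $\CH^p(X,n)$ with eigenvalues $2^k$, and isogenies induce isomorphisms \cite{DM}. We use them to transport cycles between isogenous families.

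\subsection{Infinitesimal invariants}

Let $\pi\colon X\to S$ be a family of polarized abelian varieties over a complex manifold. We put $\RR^{p,b}=R^b\pi_*\Omega_X^p$, where the forms are absolute. The \textit{Koszul complex} is $\bigoplus\Omega_S^s\otimes\mathcal{H}^{a,b}$, with the $\OO_S$-linear differential of degree $(1,-1,1)$ induced by $\nabla$.

\begin{lemma}[cf.~\cite{Vo2} \S2]\label{lem: splitting}
The sheaf $\RR^{p,b}$ is the direct sum of the eigensheaves of $[2]^*$. The one with eigenvalue $2^{a+b}$ is canonically the Koszul cohomology at $\Omega_S^{p-a}\otimes\mathcal{H}^{a,b}$. This is compatible with products, isogenies and base change. The same holds with logarithmic poles along a smooth divisor of $S$, compatibly with residues.
\end{lemma}

\begin{proof}
Filter $\Omega_X^p$ by $\pi^*\Omega_S^s\wedge\Omega_X^{p-s}$. The $E_1$-page of the resulting spectral sequence is the Koszul complex, and $[2]^*$ acts on $\Omega^s_S\otimes\mathcal{H}^{a,b}$ by $2^{a+b}$. The differential $d_j$ changes $a+b$ by $1-j$, so it vanishes for $j\ge2$. The graded pieces of $\RR^{p,b}$ have distinct eigenvalues, so the filtration splits canonically. The compatibilities follow from naturality. The logarithmic case is identical.
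\end{proof}

If $Z$ is nullhomologous on the fibers, the component of $[Z]$ with $s=1$ is the infinitesimal invariant of the normal function of $Z$, up to a normalizing constant (see \cite{Vo2} \S2 and \cite{MS}).

\section{The main construction}\label{sec: construction}

In this section we decompose the Koszul cohomology into automorphic vector bundles, prove Theorem \ref{thm: intro 1}, and determine the effect of $\rho$.

\subsection{Automorphic Koszul complexes}

Over $\HH_g$ the Koszul complex is homogeneous. Its fiber $K_g$ is the exterior algebra on the $d\tau_{ij}$, $\omega_i$, $\eta_i$, which span $\Sym^2\St$, $\St$, $\St^\vee$. The differential is given by \eqref{eqn: GM}.

Let $L$ be a symmetric line bundle, trivial on the zero section, that induces a multiple of the polarization. Its class is a nonzero constant multiple of $\theta=\sum\omega_i\eta_i$. We put
\begin{equation*}
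P_g=H(K_g)/\theta H(K_g),\qquad \PP_g^{p,b}=\RR^{p,b}/\theta\,\RR^{p-1,b-1}.
\end{equation*}
Thus $\bigoplus\PP_g^{p,b}$ is the automorphic vector bundle with fiber $P_g$.

Let $0\le k\le g$ and $\mu\subset\{1,\dots,g\}$. Put $\ell_m=m$ for $m\le g-k$ and $\ell_m=m+1$ for $m>g-k$. We define a weight $\kappa=\kappa_g(k,\mu)$ by requiring $(\kappa_i-i)_{1\le i\le g}$ to be the decreasing arrangement of
\begin{equation*}
\{\ell_m\mid m\in\mu\}\cup\{-\ell_m\mid m\notin\mu\}.
\end{equation*}

\begin{lemma}\label{lem: Kostant}
We have $\PP_g^{p,b}=\bigoplus\E_{\kappa_g(k,\mu)}$. The sum is over the pairs $(k,\mu)$ with $p=|\mu|+a$ and $b=k-a$, where $a=\#\{m\in\mu\mid m>g-k\}$. On the summand $(k,\mu)$, $[2]^*$ acts by $2^k$.
\end{lemma}

\begin{proof}
The Lefschetz decomposition is a decomposition of the complex $K_g$. So $P_g$ is the sum over $k\le g$ of the cohomology of $\wedge^\bullet\Sym^2\St\otimes H^k_{\mathrm{prim}}$. This is the Lie algebra cohomology of the nilradical of the Siegel parabolic subalgebra of $\mathfrak{sp}_{2g}$, with coefficients of highest weight $\lambda=(1^k,0^{g-k})$.

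Let $\delta=(g,\dots,1)$. By Kostant's theorem \cite{Ko}, the cohomology in degree $s$ is the sum of the Levi representations of highest weight $\mathsf{w}(\lambda+\delta)-\delta$, where $\mathsf{w}$ runs over the minimal coset representatives of length $s$. Here $\lambda+\delta=(\ell_g,\dots,\ell_1)$. The representatives correspond to the subsets $\mu$: one changes the signs of the $\ell_m$ with $m\in\mu$ and sorts, and the length is $|\mu|$. Our $\St$ is dual to the standard representation in this convention, and dualizing gives $\kappa_g(k,\mu)$.

The center of $\GL_g$ acts on this summand with weight $\sum\kappa_i=2|\mu|+2a-k$. It acts on $\wedge^s\Sym^2\St\otimes H^{a',k-a'}$ with weight $2s+2a'-k$. Hence the summand has $a'=a$.
\end{proof}

\subsection{The modular forms}

Let $S$ be connected and \'etale over $\AG$, let $X\to S$ be the induced family, and let $Z\in\CH^p(X,n)$. We define $f_Z$ to be the image of $[Z]$ in $H^0(S,\PP_g^{p,p-n})$. We write $f_{Z,k,\mu}$ for its components.

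\begin{theorem}\label{thm: construction}
The section $f_{Z,k,\mu}$ is a multivalued Siegel modular form of weight $\kappa_g(k,\mu)$. If $y=0$ is a local equation of a prime divisor of $\AG$, then $yf_{Z,k,\mu}$ is bounded near a general point of this divisor. In particular $f_{Z,k,\mu}^{(i)}$ has poles of order at most $i$. For type $(2,3-g)$, $f_Z$ is the primitive infinitesimal invariant used in \cite{Ma}.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem: Kostant}. For the second, shrink $S$ and take a smooth partial compactification $S'=S\sqcup M$, with $M$ a divisor \'etale over the given divisor $H$. Then $X$ extends to an abelian scheme over $S'$. The bundle $\Omega^s_{S'}(\log M)$ is the pullback of $\Omega^s(\log H)\subset y^{-1}\Omega^s$. By (C3) and Lemma \ref{lem: splitting}, $y[Z]$ is locally represented by a $K_g$-valued cocycle that is holomorphic on $S'$. Hence $yf_Z$ is holomorphic on $S'$.

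For $(p,b)=(2,g-1)$ the only pair in Lemma \ref{lem: Kostant} is $(g,\{1\})$. It has $s=1$ and weight $(3,-1,\dots,-1)=\Sym^4\otimes\det^{-1}$.
\end{proof}

\subsection{Siegel operator for the Koszul complex}

Put $\eta''=\eta_{g'+1}\cdots\eta_g$. We define $\rho\colon K_g\to K_{g'}$ by setting $\omega_j=d\tau_{ij}=0$ for all $j>g'$ and then taking the coefficient of $\eta''$.

\begin{lemma}\label{lem: rho}
This map induces a surjection $P_g\to P_{g'}$. If
\begin{equation}\label{eqn: range}
k\ge r,\qquad \mu\subset\{1,\dots,g'\},
\end{equation}
then $\kappa_g(k,\mu)=(\kappa_{g'}(k-r,\mu),-1,\dots,-1)$, and on this summand the surjection is the map $\rho$ of \S\ref{ssec: Siegel}. It vanishes on the other summands.
\end{lemma}

\begin{proof}
The only generator on which the $j$-th torus coordinate has negative weight is $\eta_j$. So all weights of $K_g$ have entries $\ge-1$, and the subspace where the last $r$ entries equal $-1$ is $K_{g'}\eta''$. Our map is the projection onto this weight space. On it, the differential and $\theta$ act as those of $K_{g'}$. Hence $P_{g'}$ is the corresponding weight space of $P_g$.

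For $\kappa_g\ge-1$, this weight space of $V_\kappa$ is the Schur functor of shape $\kappa+(1^g)$ applied to $\C^{g'}$, up to a twist. It is nonzero exactly when the last $r$ entries of $\kappa$ are $-1$. For $\kappa_g(k,\mu)$ this means that $g'+2,\dots,g+1$ are among the $\ell_m$ with $m\notin\mu$, which is \eqref{eqn: range}. The remaining $\ell_m$ are those for $(g',k-r)$.
\end{proof}

The identification of a summand with $\E_\kappa$ is unique up to a scalar, and we choose the scalars compatibly with Lemma \ref{lem: rho}.

If $r=1$, $n\le1$ and $n<p$, then \eqref{eqn: range} holds for every component of $f_Z$. Indeed $k=0$ forces $n=p$, while $k\ge1$ and $g\in\mu$ force $n\ge g+2-k\ge2$.

\begin{definition}
The pair $(k,\mu)$ is \textit{rigid} if $\mu=\{g-k+1,\dots,g-k+a\}$.
\end{definition}

Equivalently, $|\mu|$ is minimal for the given $k$ and $a$. The condition is unchanged by $(g,k)\mapsto(g',k-r)$. By Lemma \ref{lem: Kostant}, if a rigid pair satisfying \eqref{eqn: range} occurs in $\PP_g^{p,b}$, then
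\begin{equation}\label{eqn: rigid}
\textrm{the $2^{k-r}$-eigensheaf of $\PP_{g'}^{p-1,b-r}$ is zero.}
\end{equation}

\section{K-theory elevator}\label{sec: elevator}

In this section we construct the elevator, state the full version of Theorem \ref{thm: intro 2}, and compare it with the classical construction. We fix $I$ and a frame, and put $q=e^{2\pi it}$.

\subsection{The construction}\label{ssec: elevator}

We use Beilinson's theorem that Eisenstein symbols realize arbitrary rational residues at the cusps (\cite{Be}, \cite{SS}). It provides a cycle $\xi\in\CH^{r+1}(E^r,r+1)$ on the $r$-th fiber power of $E\to Y$ with
\begin{equation}\label{eqn: xi}
[\xi]=(2\pi i)^r\varphi(t)\,\frac{dq}{q}\wedge dz_{g'+1}\wedge\dots\wedge dz_g,\qquad \varphi(i\infty)=1,
\end{equation}
where $\varphi$ is a holomorphic Eisenstein series of weight $r+2$. We fix such a $\xi$.

The first step is to produce a connected variety $T$, \'etale over $\A'\times Y$, and a cycle $Z_T\in\CH^p((B\times E^r)_T,n)$. If the frame is general, we take a component $T$ of $S\times_{\AG}(\A'\times Y)$ and pull back $Z$.

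If the frame is not general, we specialize $Z$. Remove the singular points of $T_0$, blow up $\AG$ along $T_0$, and normalize in $\C(S)$. Choose a prime divisor over the exceptional divisor. After shrinking we obtain a smooth variety $S'=S\sqcup M$, where $M$ is \'etale over the exceptional divisor and has a reduced equation $\varpi=0$. The family $X$ extends to an abelian scheme over $S'$, and we put
\begin{equation*}
Z_M=\partial(\{\varpi\}\cdot Z)\in\CH^p(X_M,n).
\end{equation*}
Since $M\to T_0$ is smooth, there is a connected $T$, \'etale over $\A'\times Y$, with a $T_0$-morphism $T\to M$. We let $Z_T$ be the pullback of $Z_M$. A point of $T$ singles out a connected component of a fiber of $M\to T_0$. At this point, the inner limit in \eqref{eqn: Siegel} is taken along any lift of the ray to $S'$ that ends in this component. Such a lift exists for general $Q$.

In the second step we shrink $T$ and choose a smooth partial compactification $T'=T\sqcup D$, where $D$ is a prime divisor \'etale over $\A'\times\{i\infty\}$. Any ramification along $D$ is allowed. The outer limit in \eqref{eqn: Siegel} means restriction to $D$. Let $N$ be the order of $q$ along $D$, and let $\pr\colon(B\times E^r)_T\to B_T$ be the projection. Note that $B$ is an abelian scheme over all of $T'$.

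\begin{definition}
The \textit{K-theory elevator} of $Z$ is
\begin{equation*}
Z_I=N^{-1}\,\partial\,\pr_*(Z_T\cdot\xi)\in\CH^p(B_D,n+r).
\end{equation*}
\end{definition}

\subsection{The statement}

\begin{theorem}\label{thm: main}
Let $Z\in\CH^p(X,n)$, and let $f_{Z,k,\mu}$ be a component satisfying \eqref{eqn: range}. Assume that the frame is general or that $(k,\mu)$ is rigid. Then, for all choices made in \S\ref{ssec: elevator}, the limits in \eqref{eqn: Siegel} exist and are independent of $Q$, and
\begin{equation*}
\Phi_If_{Z,k,\mu}=f_{Z_I,k-r,\mu}\qquad\textrm{on } D.
\end{equation*}
If $S\to U$ is finite and the frame is general, then also $\Phi_If_{Z,k,\mu}^{(i)}=f^{(i)}_{Z_I,k-r,\mu}$. Here the right side is formed with all $T$ and $D$, each $D$ counted with its ramification index.
\end{theorem}

The proof is given in \S\ref{sec: proof}.

\subsection{Comparison with the classical elevator}

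Let $r=1$. Suppose that $(B\times E)_T$ has a projective model $\mathcal{Y}\to T'$ with smooth total space whose fiber over $D$ is $B_D\times C$. Here $C=C_1\cup\dots\cup C_l$ is a reduced cycle of $l\ge1$ rational curves. Suppose also that $Z_T$ extends to $\mathcal{Y}$. Let $y_j$ be a coordinate on the normalization of $C_j$, with $y_j=\infty$ glued to $y_{j+1}=0$. Regarding $y_j$ as a new coordinate of the algebraic cube, we obtain a cycle $\sum_jZ_T|_{B_D\times C_j}$ of type $(p,n+1)$ on $B_D$. For $l=1$ this is the elevator of \cite{Ma} \S6.2. For $l>1$ it is the one proposed in \cite{Ma} Remark 6.3.

\begin{proposition}\label{prop: classical}
This cycle represents $Z_I$, after a finite base change of $D$ and a rescaling of the $y_j$.
\end{proposition}

\begin{proof}
The projection to $B$ extends to $\mathcal{Y}$, because a rational section of an abelian scheme over a regular base is everywhere defined (\cite{BLR} \S8.4).

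The class $\partial\xi\in\CH^1(B_D\times C,1)$ is given by units on the components $B_D\times\mathbb{G}_m$ of the smooth locus, with divisors cancelling at the nodes. So these units are $c_jy_j^m$, with $c_j\in\OO(D)^\times\otimes\Q$ and $m$ independent of $j$. The circle $|y_j|=1$ is the vanishing cycle, on which $dz_g$ has period $\pm1$. Integrating \eqref{eqn: xi} over the tube around this circle gives $m=\pm N$. After rescaling, $N^{-1}\partial\xi$ is therefore the sum of the graphs of the $y_j$.

The map $\partial$ commutes with proper pushforward and is linear over the higher Chow ring of $\mathcal{Y}$. Hence $Z_I=\pr_*(Z_T\cdot N^{-1}\partial\xi)$, which is the stated cycle.
\end{proof}

Replacing $B$ and $E$ by isogenous families only introduces a nonzero rational factor. In the setting of \cite{Ma} \S6 the frames in question are general and such a model exists. So Theorem \ref{thm: main} contains \cite{Ma} Theorem 6.2.

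\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

In this section we treat the two limits in \eqref{eqn: Siegel} in turn, and then give some complements. We write $b=p-n$.

\subsection{Restriction to the product locus}

Let $\UU\subset\HH_{g'}$ be a small open set. By a \textit{leaf} we mean a holomorphic map $\sigma$ from $\UU$ to $S$, $M$ or $T$ whose period matrix is $\iota(\tau',t)+Q_0$, with $t$ and $Q_0$ constant. Then $\sigma^*d\tau_{ij}$ is $d\tau'_{ij}$ for $i,j\le g'$ and is zero otherwise. So for a Koszul cocycle $\alpha$, the expression $\rho\sigma^*\alpha$ is a $K_{g'}$-valued cocycle on $\UU$. We use the same notation for its class in $\PP_{g'}$. By Lemma \ref{lem: rho}, a leaf in $S$ satisfies
\begin{equation}\label{eqn: leaf}
(\rho f_Z)\circ\sigma=\rho\sigma^*[Z].
\end{equation}

The leaves in $T$ are the slices $t=\mathrm{const}$. Applying $\rho\sigma^*$ to $[Z_T]$ on each slice, we obtain a holomorphic section $F_T$ of the pullback of $\PP_{g'}^{p,b-r}$ to $T$. On a slice the family is $B_\UU\times E_t^r$. There $F_T$ is the K\"unneth component of $[Z_T]$ along $H^r(E_t^r,\OO)=\C\eta''$, taken modulo $\theta$.

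\begin{lemma}\label{lem: constancy}
Let $(k,\mu)$ be rigid, and let $\sigma\colon\UU\to M$ be a leaf with period matrix $\iota(\tau',t)$. The value of the $(k-r,\mu)$-component of $\rho\sigma^*[Z_M]$ at $\tau'$ depends only on the connected component of the fiber of $M\to T_0$ that contains $\sigma(\tau')$.
\end{lemma}

\begin{proof}
Locally $M$ is the product of an open set of $T_0$ and a ball. In such a chart, linear interpolation joins any two leaves by a holomorphic family $\sigma_y$, where $y$ ranges over a domain $\DD\subset\C$. So it suffices to show that our component is constant in such a family.

The abelian family over $\UU\times\DD$ is $B_\UU\times\DD\times E_t^r$. Write the K\"unneth component of the pullback of $[Z_M]$ along $\eta''$ as
\begin{equation*}
c=c_0+dy\wedge c_1,
\end{equation*}
where $c_0$ and $c_1$ are sections of $\RR^{p,b-r}$ and $\RR^{p-1,b-r}$ for $B_\UU$, depending holomorphically on $y$. We have $dc=0$ by (C2), since $d$ vanishes on the Hodge cohomology of $E_t^r$. Hence
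\begin{equation*}
\partial c_0/\partial y=d_{B_\UU}c_1.
\end{equation*}
The operator $d_{B_\UU}$ commutes with $[2]^*$ and with multiplication by the closed class $\theta$. By \eqref{eqn: rigid}, the $2^{k-r}$-eigencomponent of $c_1$ is divisible by $\theta$. So the same is true for $\partial c_0/\partial y$.
\end{proof}

\begin{proposition}\label{prop: inner}
Under the assumption of Theorem \ref{thm: main}, the inner limit for $f_{Z,k,\mu}$ exists and equals the $(k-r,\mu)$-component of $F_T$.
\end{proposition}

\begin{proof}
For a general frame this is \eqref{eqn: leaf} with $Q_0=0$. Suppose the frame is not general, so that $(k,\mu)$ is rigid.

Let $e$ be the ramification index of $S'$ over the blow-up along $M$. Fix $t$ and $Q$. The chosen lift of the ray extends to a holomorphic lift $\sigma_\epsilon(\tau')\in S'$ of the map
\begin{equation*}
(\tau',\epsilon)\mapsto\iota(\tau',t)+\epsilon^eQ.
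\end{equation*}
We have $\varpi\circ\sigma_\epsilon=\epsilon\,\psi(\tau',\epsilon)$ with $\psi$ a unit. Each $\sigma_\epsilon$ is a leaf, in $S$ for $\epsilon\ne0$ and in $M$ for $\epsilon=0$.

By (C3) and Lemma \ref{lem: splitting}, the $2^k$-eigencomponent of $[Z]$ is locally represented by a cocycle $\alpha_0+d\log\varpi\wedge\alpha_1$, with $\alpha_0$ and $\alpha_1$ holomorphic on $S'$. The restrictions $\alpha_0|_M$ and $\alpha_1|_M$ are cocycles representing the corresponding components of $[Z_M]$ and $[\partial Z]$. As $\epsilon$ is constant on a leaf, the $2^{k-r}$-eigencomponent of \eqref{eqn: leaf} is
\begin{equation*}
\rho\sigma_\epsilon^*\alpha_0+d_{\tau'}\log\psi\wedge\rho\sigma_\epsilon^*\alpha_1.
\end{equation*}
This is holomorphic at $\epsilon=0$, so the limit exists.

By \eqref{eqn: rigid}, the cocycle $\rho\sigma_0^*\alpha_1$ is zero in $\PP_{g'}$. Multiplication by a $1$-form is well defined on $\PP_{g'}$, so the second term vanishes in the limit. The first term becomes the $2^{k-r}$-eigencomponent of $\rho\sigma_0^*[Z_M]$. By Lemma \ref{lem: constancy} we may replace $\sigma_0$ by the leaf coming from $T\to M$, and this gives $F_T$.
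\end{proof}

\subsection{The limit formula}

\begin{proposition}\label{prop: outer}
The section $F_T$ extends holomorphically over $T'$, and $F_T|_D=f_{Z_I}$.
\end{proposition}

\begin{proof}
Near a point of $D$ we have $T'=\UU\times\DD$, where $\DD$ is a disc with coordinate $\zeta$ and $q=\zeta^N$. Then $B_{T'}=B_\UU\times\DD$. Its logarithmic $(p+1)$-forms split as
\begin{equation}\label{eqn: split}
\Omega^{p+1}_{B_\UU}\ \oplus\ \frac{d\zeta}{\zeta}\wedge\Omega^p_{B_\UU},
\end{equation}
with coefficients holomorphic in $\zeta$. The $(b-r)$-th direct image of the second summand is the pullback of the vector bundle $\RR^{p,b-r}$ on $\UU$.

Put $Z'=\pr_*(Z_T\cdot\xi)$, and let $c$ be the component of $[Z']$ in the second summand of \eqref{eqn: split}. By (C3), $c$ extends holomorphically over $\zeta=0$, and its value there is $[\partial Z']=N[Z_I]$.

For $\zeta\ne0$ we compute $c$ by (C1). Let $\gamma$ be a Dolbeault representative of $[Z_T]$. The form \eqref{eqn: xi} already contains $dq/q=Nd\zeta/\zeta$. So the restriction of $c$ to the slice through $t$ is the class of
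\begin{equation*}
N\varphi(t)\int_{E_t^r}\gamma|_{B_\UU\times E_t^r}\wedge dz_{g'+1}\wedge\dots\wedge dz_g.
\end{equation*}
Since $\int_{E_t}dz\wedge dv=1$, the integral is the K\"unneth component of $[Z_T]$ along $\eta''$. Thus $c\equiv N\varphi F_T$ modulo $\theta$. As $\varphi$ is holomorphic at $\zeta=0$ with value $1$, both assertions follow.
\end{proof}

Propositions \ref{prop: inner} and \ref{prop: outer} prove the first assertion of Theorem \ref{thm: main}. Suppose that $S\to U$ is finite and the frame is general. Then, over a general point of $\A'$, each branch along the product locus tends to a point of some $D$. The number of branches tending to a given point is the ramification index. Since $\rho$ commutes with $\Sym^iV_\kappa\to V_{i\kappa}$, the second assertion follows. \qed

\subsection{Complements}\label{ssec: complements}

We first show that the theorem has content in every genus.

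\begin{proposition}\label{prop: nonvanishing}
Let $r\le k\le|\mu|$ and $\mu\subset\{1,\dots,g-k\}$, and fix a frame. There is a cycle family $Z$ of type $(|\mu|,|\mu|-k)$ for which this frame is general and $\Phi_If_{Z,k,\mu}\ne0$.
\end{proposition}

\begin{proof}
Put $p=|\mu|$, and work in \'etale neighborhoods of a point of $\A'$. A section of the dual of $B$ that vanishes at this point gives a divisor on $B$. The class of this divisor at the point is represented by the derivative of the section, which can be any element of $\Omega^1\otimes\mathcal{H}^{0,1}$. Likewise $d\log$ of a unit can be any covector. So the products of $k-r$ such divisors and $p-k+r$ units span $\Omega^p\otimes\mathcal{H}^{0,k-r}$. Since $a=0$, this space surjects onto the summand $(k-r,\mu)$. Choose a product with nonzero component there, and let $u_1,\dots,u_r$ be $r$ of its units.

By Hensel's lemma, for a suitable $T'$ there are sections $s_j$ of $E_T$ with $e^{2\pi iz(s_j)}|_D=u_j$. In our product, replace $u_j$ by the divisor $(s_j)-(0)$ on the $j$-th factor of $E^r$, and call the result $Z_T$. On a slice, the class of this divisor is a nonzero constant times $dz(s_j)\,\eta_{g'+j}$. Hence $F_T|_D$ is a nonzero multiple of the class of the chosen product.

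After shrinking, the unramified morphism $T\to\AG$ factors as a closed immersion into a variety $S$ \'etale over $\AG$. By Hensel's lemma again, we can choose $S$ so that the units and the sections of the dual abelian scheme lift from $T$ to $S$. Their product is the required $Z$.
\end{proof}

The next two examples show that the conditions in Theorem \ref{thm: main} cannot be omitted.

\begin{example}
Let $g\ge3$ and $r=1$. Proposition \ref{prop: nonvanishing} gives $T\subset S$ and a divisor $Z_1$ such that $\Phi_If_{Z_1}$ is a nonzero $1$-form. The exceptional divisor of the blow-up of $S$ along $T$ is pulled back from a projective bundle over $\A'$ with homogeneous fiber coordinate $w$. Lift a rational function $\psi(\tau',[w])$ on this bundle to a rational function $\tilde\psi$ on $S$. Put $Z=\{\tilde\psi\}\cdot Z_1$, defined where $\tilde\psi$ is a unit. For the nonrigid pair $(1,\{2\})$, the double limit \eqref{eqn: Siegel} is
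\begin{equation*}
d_{\tau'}\log\psi(\tau',[w])\wedge\Phi_If_{Z_1},
\end{equation*}
where $w$ is the off-diagonal block of $Q$. The $2$-jet of $\psi$ at a point can be prescribed, so this depends on $Q$ for suitable $\psi$.
\end{example}

\begin{example}
Let $g=2$. Take rational functions $u_1,u_2$ on $\AG$ that restrict to local coordinates on $\Delta_I$ at a point of the curve $w=0$, with $u_2$ vanishing on this curve. For $c\in\C$, the cycle $Z=\{u_1,1+cu_2\}$ gives the form $d\log u_1\wedge d\log(1+cu_2)$ of weight $(3,1)$. Its pair $(0,\{2\})$ violates \eqref{eqn: range}. Here $\Phi_If_Z$ is the coefficient of $d\tau'\wedge dw$ along the curve, which is $c$ times a fixed nonzero form of weight $3$. Only countably many forms of weight $3$ come from cycles (\cite{Ma} Proposition 4.10). So for most $c$, $\Phi_If_Z$ does not come from any cycle.
\end{example}

\section{Fourier--Jacobi coefficients}\label{sec: FJ}

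In this section we prove Theorem \ref{thm: intro 3}. Let $g\in\{2,3\}$ and $r=1$, and let $Z$ have type $(2,3-g)$. We take the fibers of $X$ to be $\C^g/(\Z^g+\tau\Z^g)$. We replace $Z$ by its $2^g$-eigencomponent, which does not change $f_Z$. Then $Z$ is nullhomologous on the fibers.

Shrink $S$ and choose a smooth partial compactification $S\sqcup\Delta_S$, with $\Delta_S$ a prime divisor \'etale over $\Delta_I$. It has local coordinates $(\tau',w,\zeta)$, where $\zeta=e^{2\pi it/N}$ for some $N$. The family $X$ extends to a semiabelian scheme $G$ over it \cite{FC}.

\subsection{Differentiating the cycle}

\begin{lemma}\label{lem: extension}
After shrinking, and after subtracting a multiple of $\{\varpi\}\cdot L$ when $g=2$, the cycle $Z$ extends to $G$. Here $\varpi$ is an equation of $\Delta_S$. This does not change $f_Z$.
\end{lemma}

\begin{proof}
The obstruction is $\partial Z\in\CH^1(G|_{\Delta_S},2-g)$, and this group is zero for $g=3$. Let $g=2$. Over the generic point of $\Delta_S$, $G$ is a $\mathbb{G}_m$-torsor over an elliptic curve $B$, so $\mathrm{Pic}(G)$ is a quotient of $\mathrm{Pic}(B)$. The class $\partial Z$ lies in the $4$-eigenspace of $[2]^*$, which is spanned by the class of the origin of $B$. The extension of $L$ restricts to the pullback of an ample bundle on $B$ (\cite{FC} Chapter II), so it also spans this eigenspace. Hence $\partial Z$ is a multiple of $\partial(\{\varpi\}\cdot L)$. Finally, the class of $\{\varpi\}\cdot L$ is divisible by $\theta$.
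\end{proof}

We fix an extension and regard it, by (C4), as an element of $H^{g-1}(G,\mathcal{K}_2)_\Q$.

Let $y=(\tau',w)$ be a point of $\Delta_S$, and let $\DD$ be the $\zeta$-disc through $y$. The fiber $G_y$ is the quotient of $\C^g$ by $\Z^g$ and the first $g-1$ columns of $\tau$. These periods do not involve $t$. So we have an analytic local isomorphism $G_y\times\DD\to G|_\DD$ which is the identity over $\zeta=0$. It identifies the $m$-th infinitesimal neighborhood of $G_y$ in $G|_\DD$ with $G_y\otimes\C[\zeta]/\zeta^{m+1}$. This identification is algebraic, by GAGA for the abelian quotient and the $\mathbb{G}_m$-torsor over it. Thus the degenerating cycle is a formal arc of cycles on the fixed variety $G_y$.

Taking the coefficient of $\zeta^{m-1}d\zeta$ in $d\log$ defines a homomorphism
\begin{equation*}
\mathcal{K}_2(\OO_{G_y}[\zeta]/\zeta^{m+1})\to\Omega^1_{G_y}.
\end{equation*}
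We call the image $Z_y^{[m]}\in H^{g-1}(G_y,\Omega^1)$ of the arc its \textit{$m$-th derivative}. For $m=1$ this is the tangent map of \cite{Bl3}, with differentials taken over $\C$.

The morphism $G_y\to B_{\tau'}$ is affine. Applying $(2\pi i)^{-1}\oint$ along the circles in its fibers, we obtain
\begin{equation*}
\Res\colon H^{g-1}(G_y,\Omega^1)\to H^{g-1}(B_{\tau'},\OO)=\C\,\eta_1\cdots\eta_{g-1}.
\end{equation*}
We define $c_m(\tau',w)$ by $\Res\,Z_y^{[m]}=c_m\,\eta_1\cdots\eta_{g-1}$.

\subsection{The statement}

The space of weight $(-1,\dots,-1,3)$ in $K_g$ is spanned by the cocycle
\begin{equation*}
\beta=d\tau_{gg}\,\omega_g\,\eta_1\cdots\eta_{g-1}.
\end{equation*}
We identify $\PP_g^{2,g-1}$ with the quartic forms in $x=(x',x_g)$ so that $\beta$ becomes $x_g^4$.

For $u,v\in\Q^{g-1}$, consider the frame whose period matrix $\tilde\tau$ is related to $\tau$ by
\begin{equation*}
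\tau={}^tA\tilde\tau A+\begin{pmatrix}0&u\\{}^tu&0\end{pmatrix},\qquad A=\begin{pmatrix}1&v\\0&1\end{pmatrix}.
\end{equation*}
Its product locus is $w=u+\tau'v$. Let $Z_I^{u,v}$ be the elevator for this frame, on the branch that passes through $\Delta_S$. By the proof of Lemma \ref{lem: general}, there is such a branch for all but finitely many product loci.

\begin{theorem}\label{thm: FJ}
Near a point of $\Delta_S$ we have
\begin{equation*}
f_Z=\phi_0(\tau',w;x)+N\sum_{m\ge1}m^{-2}\,\partial_x^2(c_m\zeta^m).
\end{equation*}
The constant term satisfies
\begin{equation}\label{eqn: phi0}
\phi_0(\tau',u+\tau'v;\,x',{}^tvx')=f_{Z_I^{u,v}}(\tau';x'),
\end{equation}
and these equalities determine it.
\end{theorem}

\subsection{The proof}

\begin{lemma}\label{lem: top}
The coefficient $F$ of $x_g^4$ in $f_Z$ is $(2\pi i)^2N^{-1}\sum_{m\ge1}c_m\zeta^m$.
\end{lemma}

\begin{proof}
Pull back the class of the extended cycle to $G_y\times\DD$, take its $d\zeta$-component, and apply $\Res$. This gives a holomorphic $1$-form on $\DD$. By the definition of $c_m$, its Taylor series is $\sum c_m\zeta^{m-1}d\zeta$.

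Over $\zeta\ne0$, the restriction of $[Z]$ to $X|_{\DD}$ is locally represented by $dt\otimes\gamma$ with $\gamma\in\mathcal{H}^{1,g-1}$. Since $\beta$ spans its weight space, the coefficient of $\omega_g\eta_1\cdots\eta_{g-1}$ in $\gamma$ is $F$. The coordinate $v_g$ is a well-defined function on $G_y$, so $\eta_g$ pulls back to zero in $H^1(G_y,\OO)$. Modulo $\eta_g$, the classes $\eta_i$ with $i<g$ are the pullbacks of those on $B_{\tau'}$. Moreover $\oint\omega_i$ is $1$ for $i=g$ and $0$ otherwise. So our $1$-form is $(2\pi i)^{-1}F\,dt=(2\pi i)^{-2}NF\,d\zeta/\zeta$.
\end{proof}

Take a polydisc with $\zeta=0$ removed. On its universal cover, let $\nu$ be a holomorphic lift to $\mathcal{H}^g$ of the normal function of $Z$. We have $\nabla\nu\in\Omega^1\otimes\mathcal{F}^1$, and we scale $\nu$ so that $\nabla\nu$ represents $[Z]$. Put $\omega=\omega_1\cdots\omega_g$ and $h=\langle\nu,\omega\rangle$, where the pairing is the cup product.

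\begin{lemma}\label{lem: potential}
We have $f_Z=\partial_x^2h$.
\end{lemma}

\begin{proof}
The operator $\partial_x$ is the derivative in the direction $x\,{}^tx$. At $\tau+\epsilon x\,{}^tx$, the class $\omega_i$ becomes $\omega_i+\epsilon x_i\sum_jx_j\eta_j$. So $\omega$ has degree $\le1$ in $\epsilon$, that is, $\nabla_x^2\omega=0$. Also $\langle\nabla_x\nu,\omega\rangle=0$, because $\mathcal{F}^1$ is orthogonal to $\mathcal{F}^g$. Therefore
\begin{equation*}
\partial_xh=\langle\nu,\nabla_x\omega\rangle,\qquad \partial_x^2h=\langle\nabla_x\nu,\nabla_x\omega\rangle.
\end{equation*}
The last expression is the image of $\nabla\nu$ under a $\GL_g$-equivariant map
\begin{equation*}
\Sym^2\St\otimes H^{1,g-1}\to\Sym^4\St\otimes{\det}^{-1},
\end{equation*}
which sends $\beta$ to $x_g^4$. The target occurs only once in $K_g$, since $\beta$ spans its weight space. So this map is the projection that defines $f_Z$.
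\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: FJ}]
Under $t\mapsto t+N$, the lift $\nu$ changes by the sum of a flat section and a section of $\mathcal{F}^2$. Hence $h$ changes by a linear combination of minors of $\tau$. Choose a polynomial $h_*$ in $\tau$ that changes by the same amount. Then we have a Laurent expansion
\begin{equation*}
h=h_*+\sum_{m\in\Z}h_m(\tau',w)\zeta^m.
\end{equation*}
By Lemma \ref{lem: potential}, the polynomial $\partial_x^2h_*$ is periodic in $t$, so it is independent of $t$. Thus for $m\ne0$ the $m$-th term of $f_Z$ is $\partial_x^2(h_m\zeta^m)$. Its $x_g^4$-coefficient is $(2\pi im/N)^2h_m\zeta^m$. Comparing with Lemma \ref{lem: top}, we get $h_m=0$ for $m<0$ and $h_m=Nc_m/m^2$ for $m>0$. This proves the expansion.

In the frame attached to $(u,v)$, the form $f_Z$ is written as $f_Z(\tau;{}^tAx)$, and $\rho$ sets $x_g=0$. So the left side of \eqref{eqn: phi0} is $\Phi_If_Z$ for this frame, and \eqref{eqn: phi0} follows from Theorem \ref{thm: main}.

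The left side of \eqref{eqn: phi0} is holomorphic in $(u,v)\in\C^{2g-2}$ near a real point, so it is determined by its values at rational points. For complex $(u,v)$, the vectors $w=u+\tau'v$ and $v$ vary independently. Hence these values determine $\phi_0$.
\end{proof}

\begin{example}\label{ex: Ceresa}
Let $Z$ be the Ceresa cycle in genus $3$. By \cite{CP} and \cite{Ha}, $f_Z$ is a nonzero multiple of $\chi_{4,0,8}/\sqrt{\chi_{18}}$, and its value is an equation of the canonical quartic. The forms $\chi_{4,0,8}$ and $\chi_{18}$ vanish to orders $1$ and $2$ at the boundary \cite{CFvdG}. So $\phi_0\ne0$, and at a general point it is an equation of an irreducible nodal quartic. In particular it involves $x_3$, which the assumptions (a)--(c) would forbid (\cite{Ma} Lemma 8.2).

By Theorem \ref{thm: FJ}, the forms $f_{Z_I^{u,v}}$ then depend on $(u,v)$. So the choice of a frame is necessary once (a)--(c) are dropped. By \eqref{eqn: phi0}, $f_{Z_I^{u,v}}$ is the restriction of the nodal quartic to the line $x_3={}^tvx'$. An irreducible quartic contains no line, so this form is nonzero for all but finitely many product loci. By \cite{Ma} Proposition 4.9, the corresponding elevators are indecomposable $(2,1)$-cycles on the very general abelian surface.
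\end{example}

\begin{thebibliography}{99}

\bibitem{As}Asakura, M.
\textit{On dlog image of $K_2$ of elliptic surface minus singular fibers.}
arXiv:math/0511190.

\bibitem{Be}Beilinson, A.~A.
\textit{Higher regulators of modular curves.}
Contemp. Math. \textbf{55}, Part I, 1--34, AMS, 1986.

\bibitem{Bl3}Bloch, S.
\textit{$K_2$ of Artinian $\Q$-algebras, with application to algebraic cycles.}
Comm. Algebra \textbf{3} (1975), 405--428.

\bibitem{Bl2}Bloch, S.
\textit{Algebraic cycles and the Beilinson conjectures.}
Contemp. Math. \textbf{58}, Part I, 65--79, AMS, 1986.

\bibitem{Bl1}Bloch, S.
\textit{The moving lemma for higher Chow groups.}
J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem{BLR}Bosch, S.; L\"utkebohmert, W.; Raynaud, M.
\textit{N\'eron models.}
Springer, 1990.

\bibitem{CFvdG}Cl\'ery, F.; Faber, C.; van der Geer, G.
\textit{Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three.}
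Selecta Math. \textbf{26} (2020), Paper No. 55.

\bibitem{Co}Collino, A.
\textit{Griffiths' infinitesimal invariant and higher K-theory on hyperelliptic Jacobians.}
J. Algebraic Geom. \textbf{6} (1997), 393--415.

\bibitem{CP}Collino, A.; Pirola, G.~P.
\textit{The Griffiths infinitesimal invariant for a curve in its Jacobian.}
Duke Math. J. \textbf{78} (1995), 59--88.

\bibitem{elevator}del \'Angel, P.~L.; Doran, C.; Iyer, J.; Kerr, M.; Lewis, J.; M\"uller-Stach, S.; Patel, D.
\textit{Specialization of cycles and the K-theory elevator.}
Comm. Number Theory Phys. \textbf{13} (2019), 299--349.

\bibitem{De}Deng, H.
\textit{A two-parameter family of genus three curves with generic Hodge group and torsion Ceresa normal function.}
arXiv:2612.39498.

\bibitem{DM}Deninger, C.; Murre, J.
\textit{Motivic decomposition of abelian schemes and the Fourier transform.}
J. Reine Angew. Math. \textbf{422} (1991), 201--219.

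\bibitem{FC}Faltings, G.; Chai, C.-L.
\textit{Degeneration of abelian varieties.}
Springer, 1990.

\bibitem{Ha}Hain, R.
\textit{The rank of the normal functions of the Ceresa and Gross--Schoen cycles.}
arXiv:2408.07809.

\bibitem{HK}Huber, A.; Kings, G.
\textit{Dirichlet motives via modular curves.}
Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 313--345.

\bibitem{Ja}Jannsen, U.
\textit{Deligne homology, Hodge-$\mathcal{D}$-conjecture, and motives.}
Beilinson's conjectures on special values of $L$-functions, 305--372, Academic Press, 1988.

\bibitem{KK}Keast, R.; Kerr, M.
\textit{Normal functions over locally symmetric varieties.}
SIGMA \textbf{14} (2018), Paper No. 116.

\bibitem{Ko}Kostant, B.
\textit{Lie algebra cohomology and the generalized Borel--Weil theorem.}
Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Ma}Ma, S.
\textit{Siegel modular forms arising from higher Chow cycles.}
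arXiv:2505.04465.

\bibitem{MS}M\"uller-Stach, S.
\textit{Constructing indecomposable motivic cohomology classes on algebraic surfaces.}
J. Algebraic Geom. \textbf{6} (1997), 513--543.

\bibitem{No}Nori, M.
\textit{Algebraic cycles and Hodge-theoretic connectivity.}
Invent. Math. \textbf{111} (1993), 349--373.

\bibitem{Ra}Raynaud, M.
\textit{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion.}
Arithmetic and geometry, Vol. I, 327--352, Birkh\"auser, 1983.

\bibitem{SS}Schappacher, N.; Scholl, A.~J.
\textit{The boundary of the Eisenstein symbol.}
Math. Ann. \textbf{290} (1991), 303--321.

\bibitem{Vo1}Voisin, C.
\textit{Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales.}
Math. Ann. \textbf{299} (1994), 77--103.

\bibitem{Vo2}Voisin, C.
\textit{On the Chow ring of very general abelian varieties and a question of Pirola.}
arXiv:2607.07053.

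\end{thebibliography}
\end{document}
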